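\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\lra}{\longrightarrow}
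\def\p#1{{\bP^{#1}}}

\title[Instanton monads via two extensions]{Instanton monads on two Fano threefolds\\ via two extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the monadic description, due to Casnati and Genc, of instanton bundles on the blow up of $\p3$ along a line and on $\p1\times\p2$. It uses no theorem of Beilinson type. We also recover their existence theorems.
\end{abstract}

\maketitle

\section{Introduction}
We work over $\bC$. Let $X$ be a {\sl Fano threefold of index $1$}: thus $X$ is smooth and projective, and $\omega_X\cong\cO_X(-h)$ with $h$ ample and primitive. Slopes are always computed with respect to $h$.

Instanton bundles were first studied on $\p3$ (see \cite{ADHM}). The notion was carried over to Fano threefolds of Picard number one in \cite{Fa,Kuz}, and to arbitrary Fano threefolds in \cite{CCGM}. In index $1$ it reads as follows.

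\begin{definition}
An {\sl instanton bundle} on $X$ is a $\mu$--semistable bundle $\cE$ of rank $2$ with $c_1(\cE)=-h$ and $h^0(\cE)=h^1(\cE)=0$. Its {\sl charge} is $c_2(\cE)$. It is {\sl earnest} if $h^1(\cE(-D))=0$ for all smooth integral divisors $D$, and {\sl generically trivial} if $h^1(\cE\otimes\cO_L)=0$ for a general line $L\subseteq X$.
\end{definition}

For $e=0,1$ put $\cP:=\cO_{\p1}^{\oplus2}\oplus\cO_{\p1}(e)$ and consider $\pi\colon F_e:=\bP(\cP)\to\p1$, with tautological class $\xi$ and fibre class $f$. Then $F_0=\p1\times\p2$, while $F_1$ is the blow up of $\p3$ along a line, with exceptional divisor $E\in\vert\xi-f\vert$. We write $\cO$ for $\cO_{F_e}$ and $\Omega$ for $\Omega_{F_e\vert\p1}$. A {\sl monad} is a complex of vector bundles $0\to\cC^{-1}\to\cC^0\to\cC^1\to0$ which is exact except in the middle.

Our aim is a new proof of the main result of Casnati and Genc, \cite[Theorem 1.3]{CG}. On $F_1$ let
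\begin{gather*}
\cC^{-1}_1:=\cO(-2\xi-f)^{\oplus\alpha+\beta-4}\oplus\cO(-2\xi)^{\oplus\gamma},\\
\cC^0_1:=\cO(-2\xi)^{\oplus\beta+\gamma-1}\oplus\Omega(-f)^{\oplus\alpha-2}\oplus\cO(-\xi)^{\oplus\delta+\beta-\alpha+2},\\
\cC^1_1:=\cO(-\xi-f)^{\oplus\gamma}\oplus\cO(-\xi)^{\oplus\delta-2\gamma}\oplus\cO(-\xi+f)^{\oplus\beta+\gamma-1}.
\end{gather*}

\begin{theorem}
\label{tBlow}
Given an instanton bundle $\cE$ on $F_1$ of charge $\alpha\xi^2+\beta\xi f$, put $\gamma:=h^1(\cE(-\xi+f))$ and $\delta:=h^1(\cE(-\xi+2f))$. Then all the exponents above are non--negative, and there is a monad with terms $\cC^i_1$ and cohomology $\cE$.

In the other direction, let $\alpha,\beta,\gamma,\delta$ be integers making the exponents non--negative, and let $\cE$ be a $\mu$--semistable bundle which is the cohomology of a monad with terms $\cC^i_1$. Then $\cE$ is an instanton bundle of charge $\alpha\xi^2+\beta\xi f$, and
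\begin{enumerate}
\item $h^1(\cE(-\xi+f))=\gamma$;
\item $h^1(\cE(-\xi+2f))\le\delta$;
\item $h^1(\cE(-D))=0$ for all integral divisors $D\ne E$.
\end{enumerate}
\end{theorem}

The same proof gives the companion statement \cite[Theorem 1.6]{CG}. On $F_0$ let
\begin{gather*}
\cC^{-1}_0:=\cO(-2\xi-f)^{\oplus\alpha+\beta-6},\\
\cC^0_0:=\cO(-2\xi)^{\oplus\beta-3}\oplus\Omega(-f)^{\oplus\alpha-2}\oplus\cO(-\xi-f)^{\oplus\gamma},\\
\cC^1_0:=\cO(-\xi-f)^{\oplus\alpha-\beta+\gamma}\oplus\cO(-\xi)^{\oplus\beta-3}.
\end{gather*}

\begin{theorem}
\label{tSegre}
Every instanton bundle $\cE$ on $F_0$ of charge $\alpha\xi^2+\beta\xi f$ is the cohomology of a monad with terms $\cC^i_0$, for $\gamma:=h^1(\cE(\xi-f))$.

In the other direction, a $\mu$--semistable bundle $\cE$ which is the cohomology of a monad with terms $\cC^i_0$ is an earnest instanton bundle of charge $\alpha\xi^2+\beta\xi f$, and $h^1(\cE(\xi-f))\le\gamma$.
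\end{theorem}

The proof in \cite{CG} rests on the Beilinson type theorem of Ancona and Ottaviani \cite{AO}, applied to a pair of dual exceptional collections. On $F_1$ a $6\times6$ table of cohomology groups yields a complex with four terms, and a further analysis of its last differential shortens it to a monad. Beilinson's method is also the one used for the related $H$--instanton bundles in \cite{AM,GM}.

We build the monad directly. One extension, read off from the splitting of $R^1\pi_*\cE(\xi)$ on $\p1$, produces $\cC^1$ in its final form. The same extension on the dual side produces $\cC^{-1}$. The middle term is then identified by means of the Koszul complex of a point. The only general results needed are Serre duality, Riemann--Roch, the Leray sequence and the splitting of sheaves on $\p1$.

The idea of obtaining a monad by killing cohomology on both sides is due to Horrocks (see \cite{Ho,BH}). Halic \cite{Hal} has constructed relative monads for certain bundles with $c_1=0$ on $\p2$--bundles over $\p1$, and other splitting criteria on scrolls can be found in \cite{MS}. Our contribution is the choice of the extension in Lemma \ref{lExtension} and the matching criterion in Lemma \ref{lSplit}.

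Sections \ref{sGeneral} and \ref{sFano} fix the notation and prove a vanishing lemma. Theorems \ref{tBlow} and \ref{tSegre} are proved in Section \ref{sMonad}. Section \ref{sExistence} is a complement: we keep the constructions of \cite{CG} and use the vanishing lemma to check \cite[Theorems 1.4, 1.5 and 1.7]{CG} in a single argument.

\begin{theorem}
\label{tExistence}
Assume one of the following:
\begin{enumerate}
\item[(I)] $e=1$, $\alpha\ge2$, $\alpha+\beta\ge4$, $4\alpha+3\beta\ge15$;
\item[(II)] $e=1$, $\alpha\ge2$, $\beta\ge1$, $4\alpha+3\beta\ge15$;
\item[(III)] $e=0$, $\alpha\ge2$, $\beta\ge3$, $\alpha+\beta\ge6$.
\end{enumerate}
Then every bundle $\cE$ given by Construction \ref{conSerre} is a $\mu$--stable, generically trivial instanton bundle on $F_e$ of charge $\alpha\xi^2+\beta\xi f$, with
$$
\dim\Ext^1(\cE,\cE)=4(1+e)\alpha+6\beta-30,\qquad\Ext^2(\cE,\cE)=\Ext^3(\cE,\cE)=0.
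$$
In cases {\rm(II)} and {\rm(III)} it is earnest.
\end{theorem}

\section{General facts}
\label{sGeneral}
Our reference for standard results is \cite{Ha}. For a vector bundle $\cV$ on $X$ put $\cV^*:=\cV^\vee\otimes\omega_X$. Serre duality gives isomorphisms $H^i(\cV^*(D))\cong H^{3-i}(\cV(-D))^\vee$, functorial in $\cV$. If $\cE$ has rank $2$ and $c_1(\cE)=-h$, then $\cE^*\cong\cE$, so
\begin{equation}
\label{Serre}
h^i(\cE(D))=h^{3-i}(\cE(-D)).
\end{equation}
For such a bundle Riemann--Roch reads
\begin{gather}
\label{RR}
\chi(\cE(D))=\tfrac13D^3+\tfrac16D\big(h^2+c_2(X)\big)-Dc_2(\cE),\\
\label{RREnd}
\chi(\cE\otimes\cE^\vee)=4+\tfrac12h^3-2hc_2(\cE).
\end{gather}

A coherent sheaf on $\p1$ is a direct sum of a torsion sheaf and of line bundles. In particular, if it has no cohomology, it is a sum of copies of $\cO_{\p1}(-1)$. For a morphism $\pi\colon X\to\p1$ there are the Leray sequences
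\begin{equation}
\label{Leray}
0\lra H^1(R^{i-1}\pi_*\cV)\lra H^i(\cV)\lra H^0(R^i\pi_*\cV)\lra0.
\end{equation}

\section{The threefolds $F_0$ and $F_1$}
\label{sFano}
From now on $F:=F_e$. The classes $\xi$ and $f$ are globally generated and form a basis of the Picard group. We have $f^2=0$, $\xi^2f=1$, $\xi^3=e$ and $h=3\xi+(2-e)f$, whence $\xi h^2=12+3e$, $fh^2=9$ and $h^3=54$. To treat both threefolds together we set
$$
H:=\xi+(1-e)f,\qquad\text{so that}\qquad h=H+2\xi+f.
$$
On $F_1$ this is just $H=\xi$.

The relative Euler sequence
\begin{equation}
\label{Euler}
0\lra\Omega\lra(\pi^*\cP)(-\xi)\lra\cO\lra0
\end{equation}
gives $c_2(F)=3\xi^2+(6-2e)\xi f$. If $c_2(\cE)=\alpha\xi^2+\beta\xi f$, then Equality \eqref{RR} yields
\begin{equation}
\label{Chi}
\chi(\cE(f))=2-\alpha,\qquad\chi(\cE(H-jf))=6-2e-\alpha-\beta+j(\alpha-3).
\end{equation}

For every integer $b$ the bundles
\begin{equation}
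\label{Acyclic}
\cO(-\xi+bf),\qquad\cO(-2\xi+bf),\qquad\Omega(\xi+bf),\qquad\Omega(-\xi+bf)
\end{equation}
have no cohomology on the fibres of $\pi$. Hence all their direct images and all their cohomology groups vanish. By Sequence \eqref{Euler}, $\Omega(-f)$ has no cohomology either, and the only non--zero cohomology group of $\Omega$ is $H^1(\Omega)$, which is spanned by the class $\eta$ of that sequence.

\begin{remark}
\label{rIntegral}
Let $D\in\vert a\xi+bf\vert$ be an integral divisor, with $D\ne E$ if $e=1$. Then $a,b\ge0$. Indeed $\xi$ and $f$ are nef, $a=D\xi f$, and $b$ equals $D\xi^2$ if $e=0$ and $DE\xi$ if $e=1$.
\end{remark}

The next lemma is the usual induction of Castelnuovo--Mumford regularity; see \cite{AM,GM} for similar statements.

\begin{lemma}
\label{lVanishing}
Let $\cE$ be an instanton bundle on $F$.
\begin{enumerate}
\item $h^0(\cE(D))=0$ if $Dh^2<27$, and $h^3(\cE(D))=0$ if $Dh^2>-27$.
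\item $h^2(\cE(D))=h^1(\cE(-D))=0$ if $D=a\xi+bf$ with $a,b\ge0$.
\item $R^2\pi_*\cE(\xi)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) follows from semistability and Equality \eqref{Serre}, since $\mu(\cE)=-27$.

Assertion (2) holds for $D=0$. Assume it for $D$, let $G\in\{\xi,f\}$ and put $U:=H^0(\cO(G))$. The Koszul sequence
$$
\wedge^2U\otimes\cE(D-G)\lra U\otimes\cE(D)\lra\cE(D+G)\lra0
$$
is exact. The first term has no $H^3$ by (1), so neither has its image. Thus $h^2(\cE(D+G))=0$.

Finally, by (1), (2) and Sequence \eqref{Leray}, the sheaf $\cR:=R^2\pi_*\cE(\xi)$ on $\p1$ satisfies $h^0(\cR)=h^1(\cR(-1))=0$. This forces $\cR=0$.
\end{proof}

\section{Monadic description of instanton bundles}
\label{sMonad}
The first lemma will provide both outer terms of the monad.

\begin{lemma}
\label{lExtension}
Let $\cV$ be a vector bundle on $F$ with $H^0(\cV)=0$ and $R^2\pi_*\cV=0$. Then there is an exact sequence
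$$
0\lra\cV\lra\widetilde\cV\lra\pi^*\cW\lra0,
$$
where $\cW$ is a sum of line bundles of degree at most $0$ on $\p1$, such that
\begin{enumerate}
\item $h^0(\cW)=h^1(\cV)$, and $h^1(\cW(b))=h^2(\cV(bf))$ for $b\ge-1$;
\item $R^i\pi_*\widetilde\cV=0$ for $i>0$, and $\pi_*\widetilde\cV\cong\cO_{\p1}(-1)^{\oplus n}$ with $n=h^1(\cV(-f))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $R^1\pi_*\cV=\cR^-\oplus\cR^+$, where $\cR^-$ is a sum of line bundles of negative degree and $\cR^+$ is globally generated. Put
$$
\cW:=\cR^-\oplus\big(H^1(\cV)\otimes\cO_{\p1}\big).
$$
For $b\ge-1$, Sequence \eqref{Leray} gives $h^2(\cV(bf))=h^1(\cR^-(b))$, and (1) follows.

The map $\Ext^1(\pi^*\cR^-,\cV)\to\Hom(\cR^-,R^1\pi_*\cV)$, which sends an extension to its connecting morphism, is surjective by Sequence \eqref{Leray}. Define $\widetilde\cV$ by taking a class which lifts the inclusion of $\cR^-$ on the first summand of $\cW$, and the identity of $H^1(\cV)$ on the second. Since $H^1(\cV)$ surjects onto $H^0(\cR^+)$, the connecting morphism $\cW\to R^1\pi_*\cV$ is surjective. Hence $R^i\pi_*\widetilde\cV=0$ for $i>0$.

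In particular $H^2(\widetilde\cV(bf))=0$. So $H^1(\cW(b))\to H^2(\cV(bf))$ is surjective, and by (1) it is bijective for $b\ge-1$. For $b=0,-1$ we are left with the exact sequence
$$
0\lra H^0(\widetilde\cV(bf))\lra H^0(\cW(b))\lra H^1(\cV(bf))\lra H^1(\widetilde\cV(bf))\lra0.
$$
For $b=0$ the middle map is the identity. Thus $\pi_*\widetilde\cV$ has no cohomology, and so it is $\cO_{\p1}(-1)^{\oplus n}$ for some $n$. For $b=-1$ we get $n=h^1(\widetilde\cV(-f))=h^1(\cV(-f))$.
\end{proof}

The second lemma will identify the middle term.

\begin{lemma}
\label{lSplit}
Let $\cB$ be a vector bundle on $F$ such that
\begin{enumerate}
\item $\cB(H)$ and $\cB^*(H+f)$ have no higher direct images under $\pi$, and their direct images are trivial, of ranks $n$ and $m$ respectively;
\item $\cB$ has no cohomology, and $h^i(\cB(f))=0$ for $i\ne1$.
\end{enumerate}
Then $\cB\cong\cO(-2\xi)^{\oplus m}\oplus\Omega(-f)^{\oplus k}\oplus\cO(-H)^{\oplus n}$, where $k:=h^1(\cB(f))$.
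\end{lemma}
\begin{proof}
Evaluating the sections of $\cB(H)$, and dualizing the evaluation of those of $\cB^*(H+f)$, we get maps
$$
u\colon\cO(-H)^{\oplus n}\lra\cB,\qquad v\colon\cB\lra\cO(-2\xi)^{\oplus m}.
$$
Applying $\Hom(-,\cB(f))$ to Sequence \eqref{Euler} and using (1), we get the exact sequence
$$
\Hom(\Omega,\cB(f))\lra H^1(\cB(f))\lra H^1\big(\p1,\cP^\vee(e)\big)^{\oplus n}=0,
$$
whose first map is $\varphi\mapsto\varphi_*\eta$. Lifting a basis of $H^1(\cB(f))$ therefore gives a map $w\colon\Omega(-f)^{\oplus k}\to\cB$ whose twist by $f$ is bijective on $H^1$.

Let $\cG:=\cO(-H)^{\oplus n}\oplus\Omega(-f)^{\oplus k}$ and consider
$$
\cK^\bullet\colon\qquad0\lra\cG\xrightarrow{\ (u,w)\ }\cB\xrightarrow{\ v\ }\cO(-2\xi)^{\oplus m}\lra0.
$$
Since $\Omega^\vee\cong\Omega(3\xi-ef)$, the summands of $\cG^\vee(-2\xi)$ are in the list \eqref{Acyclic}. So $\Hom(\cG,\cO(-2\xi))=0$, and $\cK^\bullet$ is a complex.

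Twist it by one of the six line bundles $\cO(a\xi+bf)$ with $a\in\{1,0,-1\}$ and $b\in\{0,1\}$. One of the three maps then becomes bijective on all cohomology groups: $u$ if $a=1$, by (1); $w$ if $a=0$, by (2); and $v$ if $a=-1$, by (1) and Serre duality. In each case the other two of the bundles $\cO(-H)$, $\Omega(-f)$, $\cO(-2\xi)$ are twisted into the list \eqref{Acyclic}. Hence these six twists of $\cK^\bullet$ have no hypercohomology.

Any point $x\in F$ is the complete intersection of a fibre of $\pi$ and two members of $\vert\xi\vert$. Its Koszul complex, twisted by $\xi+f$, resolves the skyscraper sheaf $\bC(x)$ by sums of the same six line bundles. Thus $\cK^\bullet\otimes\bC(x)$ has no hypercohomology, that is, it is an exact complex of vector spaces. As $x$ is arbitrary, $\cK^\bullet$ is exact.

Finally, $\cG(2\xi)$ has no higher direct images, and its direct image $\cP(e-1)^{\oplus n}\oplus(\wedge^2\cP)(-1)^{\oplus k}$ is a sum of line bundles of degree at least $-1$. So $H^1(\cG(2\xi))=0$, and $\cK^\bullet$ splits.
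\end{proof}

\begin{proof}[Proof of Theorems \ref{tBlow} and \ref{tSegre}]
Abbreviate the exponents as follows:
$$
\begin{array}{c|ccc|ccc}
&p_0&p_1&p_2&q_0&q_1&q_2\\ \hline
e=1&\alpha+\beta-4&\beta+\gamma-1&\delta+\beta-\alpha+2&0&\gamma&\delta\\
e=0&\alpha+\beta-6&\beta-3&\gamma&0&0&\alpha-\beta+\gamma
\end{array}
$$
In both theorems the terms of the monad are then
\begin{gather*}
\cC^{-1}=\cO(-2\xi-f)^{\oplus p_0}\oplus\cO(-2\xi)^{\oplus q_1},\\
\cC^0=\cO(-2\xi)^{\oplus p_1}\oplus\Omega(-f)^{\oplus\alpha-2}\oplus\cO(-H)^{\oplus p_2},\\
\cC^1=\cO(-H-f)^{\oplus q_1}\oplus\cO(-H)^{\oplus q_2-2q_1}\oplus\cO(-H+f)^{\oplus p_1}.
\end{gather*}

\smallskip\noindent{\it From the bundle to the monad.}
Let $\cE$ be an instanton bundle. Lemma \ref{lVanishing}, Equalities \eqref{Serre} and \eqref{Chi}, and the definitions of $\gamma$ and $\delta$ give
$$
h^0(\cE(H-jf))=0,\quad h^1(\cE(H-jf))=p_j,\quad h^2(\cE(H-jf))=q_j\qquad(j=0,1,2).
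$$

By Lemma \ref{lVanishing} (3) we may apply Lemma \ref{lExtension} to $\cE(H-f)$. The resulting bundle $\cW$ has $h^0(\cW)=p_1$, and $h^1(\cW(b))=0,q_1,q_2$ for $b=1,0,-1$ respectively. Hence
$$
\cW\cong\cO_{\p1}(-2)^{\oplus q_1}\oplus\cO_{\p1}(-1)^{\oplus q_2-2q_1}\oplus\cO_{\p1}^{\oplus p_1}.
$$
Twisting back, we obtain
\begin{equation}
\label{First}
0\lra\cE\lra\cQ\lra\cC^1\lra0,
\end{equation}
where $\cQ(H)$ has direct image $\cO_{\p1}^{\oplus p_2}$ and no higher ones.

The dual of this sequence is $0\to(\cC^1)^*\to\cQ^*\to\cE\to0$, and the summands of $(\cC^1)^*(H)$ are in the list \eqref{Acyclic}. So $\cQ^*(H)$ has the same direct images as $\cE(H)$, and we may apply Lemma \ref{lExtension} to it. This time $h^0(\cW)=p_0$, $h^1(\cW)=0$ and $h^1(\cW(-1))=q_1$, so $\cW\cong\cO_{\p1}(-1)^{\oplus q_1}\oplus\cO_{\p1}^{\oplus p_0}$. Call the extension $\cB^*(H)$. Twisting back and applying $(-)^*$, we obtain
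\begin{equation}
\label{Second}
0\lra\cC^{-1}\lra\cB\lra\cQ\lra0,
\end{equation}
where $\cB^*(H+f)$ has direct image $\cO_{\p1}^{\oplus p_1}$ and no higher ones.

Sequences \eqref{First} and \eqref{Second} exhibit $\cE$ as the cohomology of a monad $\cC^{-1}\to\cB\to\cC^1$. The summands of $\cC^{-1}(H)$, $\cC^{-1}$ and $\cC^1$ are in the list \eqref{Acyclic}. Hence $\cB(H)$ has the direct images of $\cQ(H)$, and $\cB(bf)$ has the cohomology of $\cE(bf)$. Now $\cE$ has no cohomology, and $\cE(f)$ has only $H^1$, of dimension $\alpha-2$, by Lemma \ref{lVanishing} and Equalities \eqref{Chi}. Lemma \ref{lSplit} therefore gives $\cB\cong\cC^0$. Each exponent has appeared as a multiplicity, so it is non--negative.

\smallskip\noindent{\it From the monad to the bundle.}
Let the $\mu$--semistable bundle $\cE$ be the cohomology of a monad $\cC^\bullet$. The bundle $\Omega(-f)$ has rank $2$ and first Chern class $-h$. The line bundles in $\cC^\bullet$, counted with signs, contribute $2(3-\alpha)$ to the rank and $-(3-\alpha)h$ to $c_1$. Thus $\cE$ has rank $2$ and $c_1(\cE)=-h$. No term of the monad has any cohomology, so $\cE$ has none, and it is an instanton bundle. Assertion (3) of Theorem \ref{tBlow}, and earnestness on $F_0$, now follow from Remark \ref{rIntegral} and Lemma \ref{lVanishing} (2).

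After twisting by $f$, only the summands $\Omega(-f)$ acquire cohomology, so $\chi(\cE(f))=2-\alpha$. After twisting by $H-f$, only $\cC^1$ does, so $h^2(\cE(H-f))=q_1$ and $\chi(\cE(H-f))=q_1-p_1=3-2e-\beta$. Comparing with Equalities \eqref{Chi}, we find $c_2(\cE)=\alpha\xi^2+\beta\xi f$. After twisting by $H-2f$, only the groups $H^1$ of $\cC^0$ and $\cC^1$ survive, and we get
$$
0\lra H^1(\cE(H-2f))\lra\bC^{p_2}\lra\bC^{q_2}\lra H^2(\cE(H-2f))\lra0.
$$
For $e=1$ we have shown that $h^2(\cE(\xi-f))=\gamma$ and $h^2(\cE(\xi-2f))\le\delta$, which are assertions (1) and (2) by Equality \eqref{Serre}. For $e=0$ we have $h^1(\cE(\xi-f))\le p_2=\gamma$.
\end{proof}

\section{Existence of instanton bundles}
\label{sExistence}
We use the Serre correspondence in the following form (see \cite{Ar}). Let $Z\subseteq F$ be a smooth curve and $D$ a divisor with $\det\cN_{Z\vert F}\cong\cO_Z(D)$ and $h^2(\cO(-D))=0$. Then $Z$ is the zero scheme of a section of a rank $2$ bundle $\cF$ with determinant $\cO(D)$, and $\cF\otimes\cO_Z\cong\cN_{Z\vert F}$.

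We need three types of smooth rational curves, all complete intersections.
\begin{itemize}
\item Type $L$, for $e=1$: the curves contracted by $F_1\to\p3$, with class $\xi^2-\xi f$ and normal bundle $\cO_{\p1}\oplus\cO_{\p1}(-1)$.
\item Type $M$: the fibres of $F_0\to\p2$, or the lines of $\p3$ missing the centre of the blow up, with class $\xi^2$ and normal bundle $\cO_{\p1}(e)^{\oplus2}$.
\item Type $N$: the lines in the fibres $\p2$ of $\pi$, with class $\xi f$ and normal bundle $\cO_{\p1}\oplus\cO_{\p1}(1)$.
\end{itemize}
If a curve $Y$ satisfies $hY=1$, then $e=1$ and $\xi Y=0$. So the lines of $F$ are the curves of type $L$.

The following combines \cite[Constructions 5.1, 6.1 and 8.6]{CG}.

\begin{construction}
\label{conSerre}
In the three cases of Theorem \ref{tExistence}, take a class $B$ and a disjoint union of curves $Z$ according to the table, and put $A:=h-B$.
$$
\begin{array}{c|c|ccc}
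&B&\text{type }L&\text{type }M&\text{type }N\\ \hline
\text{(I)}&\xi+f&\alpha-2&0&\alpha+\beta-4\\
\text{(II)}&\xi&0&\alpha-2&\beta-1\\
\text{(III)}&\xi+f&0&\alpha-2&\beta-3
\end{array}
$$
For $e=1$, let $r$ be the number of components of type $N$ lying in $E$. We require $r=0$ in case (I) and $r\le1$ in case (II). General curves are disjoint and have $r=0$. The numerical hypotheses imply that $Z\ne\emptyset$, and that in case (II) it contains a curve of type $M$ or two of type $N$.

Each component $Y$ of $Z$ has $BY=1$, so $\deg\cN_{Y\vert F}=hY-2=(A-B)Y$. Moreover $\cO(B-A)$ is in the list \eqref{Acyclic}. The Serre correspondence for $D=A-B$ thus gives a bundle $\cE:=\cF(-A)$ with
\begin{equation}
\label{seqSerre}
0\lra\cO(-A)\lra\cE\lra\cI_{Z\vert F}(-B)\lra0.
\end{equation}
\end{construction}

\begin{proof}[Proof of Theorem \ref{tExistence}]
We have $c_1(\cE)=-h$ and $c_2(\cE)=AB+Z=\alpha\xi^2+\beta\xi f$. None of $\cO(-A)$, $\cO(-B)$, $\cO_Z(-B)$ has cohomology, so $\cE$ has none.

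If $\cE$ is not $\mu$--stable, it contains some $\cO(-D)$ with $Dh^2\le27$. Since $Ah^2\ge30$, the induced map to $\cI_{Z\vert F}(-B)$ is non--zero. So $Z$ lies on an effective divisor $S$ with $Sh^2\le27-Bh^2$, and this bound is $3$, $12$, $6$ in the three cases. By Remark \ref{rIntegral}, the only integral divisors of degree less than $12+3e$ are the fibres, of degree $9$, and for $e=1$ the divisor $E$, of degree $6$. Thus we are in case (II), and $Z$ lies in $E$ or in a fibre. But neither contains a curve of type $M$, or two components of $Z$ of type $N$. Hence $\cE$ is a $\mu$--stable instanton bundle.

Tensoring Sequence \eqref{seqSerre} by $\cE^\vee\cong\cE(h)$ gives the exact sequence
$$
0\lra\cE(B)\lra\cE\otimes\cE^\vee\lra\cE(A)\lra\cN_{Z\vert F}\lra0.
$$
By Lemma \ref{lVanishing}, the groups $H^2$ and $H^3$ of $\cE(A)$ and $\cE(B)$ vanish. Also $h^1(\cN_{Z\vert F})=0$, so $\Ext^2(\cE,\cE)=\Ext^3(\cE,\cE)=0$. Being stable, $\cE$ is simple, and Equality \eqref{RREnd} gives $\dim\Ext^1(\cE,\cE)=2hc_2(\cE)-30$, as claimed.

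Generic triviality is vacuous for $e=0$. For $e=1$, a general line $L$ meets $Z$ in $r$ reduced points, so
\begin{equation}
\label{seqLine}
0\lra\cO_{\p1}(s-1)\lra\cE\otimes\cO_L\lra\cO_{\p1}(-s)\lra0,\qquad s:=r+BL.
\end{equation}
Here $s\in\{0,1\}$, hence $h^1(\cE\otimes\cO_L)=0$.

By Remark \ref{rIntegral} and Lemma \ref{lVanishing} (2), earnestness reduces to $h^1(\cE(-E))=0$ in case (II). This follows from Sequence \eqref{seqSerre}, because $h^1(\cO(-3\xi))=0$ and $h^1(\cI_{Z\vert F}(-2\xi+f))=h^0(\cO_Z(-2\xi+f))=0$.
\end{proof}

\begin{remark}
The condition on $r$ is not spelled out in \cite{CG}, but it cannot be dropped. When it fails, $s\ge2$ in Sequence \eqref{seqLine}, and $\cE$ is not generically trivial.
\end{remark}

\end{document}
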